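# Uniqueness of q-vague limits by symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bioche and Druilhet introduced q-vague convergence so that proper priors can converge to an improper prior independently of any statistical model. Their main theorem says that the limit is unique up to a positive factor. We prove it by passing to the limit once, in a product that is symmetric in two test functions. We also give direct proofs of the Hausdorff form of the theorem and of their companion approximation theorem.

## 1. The theorem and its known proofs

Let Θ be a locally compact, σ-compact Hausdorff space, as in [3]. Examples are the open or closed subsets of ℝᵖ, intervals, and countable discrete sets. Section 5 shows that this assumption loses nothing compared with [1].

Write C_K for the space of continuous, compactly supported real functions on Θ, and μ(f) for ∫ f dμ. A *prior* is a nonzero positive Radon measure, that is, a nonzero regular Borel measure that is finite on compact sets. It is *proper* if its total mass is finite and *improper* otherwise.

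Priors Πₙ converge *q-vaguely* to a prior μ if there are numbers aₙ > 0 such that aₙΠₙ → μ vaguely, meaning that

$$a_n\Pi_n(f)\longrightarrow\mu(f)\qquad\text{for every } f\in C_K .$$

**Theorem 1** (Bioche and Druilhet [1, Theorem 2.5]). *If a sequence of priors converges q-vaguely to both of the priors μ and ν, then μ = αν for some α > 0.*

The zero measure must be excluded, as it is in the proof in [1], because Π/n → 0 vaguely for every prior Π.

### Known proofs

Suppose aₙΠₙ → μ and bₙΠₙ → ν vaguely. There are two arguments in [1].

* **Common normalisation** (the direct proof of Theorem 2.5). Construct a test function h₀ with μ(h₀) > 0 and ν(h₀) > 0. Show that Πₙ(h₀) > 0 for large n. Then compute the limit of Πₙ(f)/Πₙ(h₀) in two ways.

* **Closed graph** (Proposition A.1). Show that proportionality is an open equivalence relation with closed graph. Results of Bourbaki then show that the space of priors modulo scaling is Hausdorff. Proposition 2.4 relates convergence in this space to q-vague convergence.

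Stripped of its topology, the second argument is the shortest earlier proof I know, and I take it as the benchmark. It runs as follows. Choose g ≥ 0 with ν(g) > 0. Show that bₙΠₙ(g) > 0 for large n. Divide to obtain aₙ/bₙ → μ(g)/ν(g). Then pass to the limit again, in aₙΠₙ = (aₙ/bₙ)bₙΠₙ.

The later papers [2, §2.1] and [3, §2.2] recall the theorem without giving another proof there.

### What is new

The results are due to Bioche and Druilhet. The contribution of this note is in the proofs.

1. The proof of Theorem 1 in Section 2 takes one limit of a product. It needs no common normaliser, no restriction to large n, no limit of quotients and no information about aₙ/bₙ.
2. The proofs of Propositions 2.4 and A.1 of [1] in Section 3 use only the sign of an integral. They need no metrisability, diagonal selection or closed-graph criterion.

The original proof of Theorem 1 is already elementary, so the saving is necessarily small in absolute terms. The devices used here are classical. Proportionality is detected by vanishing 2×2 minors, and a similar symmetry underlies the Fubini proof of uniqueness of Haar measure on an abelian group. I have not seen this proof of Theorem 1 elsewhere.

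## 2. Proof of Theorem 1

Like the earlier proofs, ours uses the standard fact that makes vague limits well defined:

**(R)** Two Radon measures that give the same integral to every f ∈ C_K are equal [4, Theorem 7.2].

In particular, a prior ν has ν(f) ≠ 0 for some f ∈ C_K, and then ν(|f|) > 0.

**Proof of Theorem 1.** Let aₙΠₙ → μ and bₙΠₙ → ν vaguely. For all f, g ∈ C_K,

$$\mu(f)\,\nu(g)\;=\;\lim_{n\to\infty}a_nb_n\,\Pi_n(f)\,\Pi_n(g)\;=\;\mu(g)\,\nu(f).\tag{1}$$

Fix g ≥ 0 with ν(g) > 0. By (1) and (R), μ = αν with α = μ(g)/ν(g) ≥ 0. Since μ ≠ 0, we have α > 0. ∎

This is the whole proof, and it applies unchanged to nets. It does not depend on the remaining sections.

## 3. The Hausdorff form

Let 𝓡 be the set of priors with the vague topology, the weakest topology in which all the maps ρ ↦ ρ(f), f ∈ C_K, are continuous. Write [ρ] = {cρ : c > 0}, and give the set 𝓡/∼ of these classes the quotient topology.

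For h ∈ C_K, the set {ρ ∈ 𝓡 : ρ(h) > 0} is open and invariant under positive scaling. By the definition of the quotient topology,

$$U_h=\{[\rho]:\rho(h)>0\}$$

is therefore open in 𝓡/∼.

**Proposition 2** ([1, Proposition A.1]). *The space 𝓡/∼ is Hausdorff.*

**Proof.** Let [μ] ≠ [ν]. Choose g ∈ C_K with μ(g) > 0 and ν(g) > 0, by adding a nonnegative test function for each measure. Rescale μ and ν so that μ(g) = ν(g) = 1.

Since μ ≠ ν, fact (R) gives f ∈ C_K and t ∈ ℝ with μ(f) > t > ν(f), after changing the sign of f if necessary. Put h = f − tg. Then μ(h) > 0 > ν(h), so $U_h$ and $U_{-h}$ are disjoint neighbourhoods of [μ] and [ν]. ∎

The same open sets identify convergence in the quotient. The equivalence of (a) and (b) below is [1, Proposition 2.4]. Condition (c) describes q-vague convergence without scaling constants.

**Proposition 3.** *For priors Πₙ and μ, the following are equivalent.*

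* (a) *Πₙ converges q-vaguely to μ.*
* (b) *[Πₙ] converges to [μ] in 𝓡/∼.*
* (c) *For every h ∈ C_K with μ(h) > 0, we have Πₙ(h) > 0 for all large n.*

**Proof.** (a) ⇒ (b). The quotient map is continuous, and [aₙΠₙ] = [Πₙ].

(b) ⇒ (c). The set $U_h$ is a neighbourhood of [μ].

(c) ⇒ (a). Choose g ∈ C_K with μ(g) = 1. By (c), Πₙ(g) > 0 for all large n. Put aₙ = 1/Πₙ(g) for those n, and aₙ = 1 for the others.

Let f ∈ C_K and t < μ(f). Applying (c) to f − tg gives aₙΠₙ(f) > t for all large n. Hence lim inf aₙΠₙ(f) ≥ μ(f). The same inequality for −f gives lim sup aₙΠₙ(f) ≤ μ(f). ∎

## 4. The approximation theorem

For completeness we prove the only other result stated as a theorem in [1].

**Theorem 4** ([1, Theorem 2.6]). *Every improper prior is a q-vague limit of probability measures. If Θ is not compact, every proper prior is a q-vague limit of improper priors.*

Noncompactness is implicit in [1]. It is necessary, because a compact space carries no improper prior.

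The proof in [1] uses truncation for the first statement and a vanishing perturbation for the second. We obtain both from one formula, whose integral against each test function is eventually constant. The first case is still the classical truncation, and a similar gluing of measures appears in [2, §2.3], so I claim no new idea here.

**Proof.** Since Θ is locally compact and σ-compact, there are compact sets K₁ ⊂ K₂ ⊂ ⋯ such that every compact set lies in some Kₙ [4, Proposition 4.39]. Given a prior μ and a positive Radon measure λ, put

$$\mu_n=\mathbf 1_{K_n}\,\mu+\mathbf 1_{\Theta\setminus K_n}\,\lambda .$$

For f ∈ C_K we have μₙ(f) = μ(f) as soon as Kₙ contains the support of f. Thus μₙ → μ vaguely, whatever λ is.

For the first statement take λ = 0. After discarding finitely many terms, 0 < μ(Kₙ) < ∞. The probability measures μₙ/μ(Kₙ) then converge q-vaguely to μ.

For the second, choose xⱼ ∉ Kⱼ for each j and take $\lambda=\sum_j\delta_{x_j}$. Then λ(Kₙ) < n and λ(Θ) = ∞. So λ is Radon and every μₙ is improper. ∎

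## 5. The assumption on Θ loses nothing

In [1], Θ is said to lie in ℝᵖ or to be a countable set, the latter being treated as discrete. Local compactness is made explicit in [2, 3]. Suppose that Θ ⊂ ℝᵖ is not locally compact, and call any nonzero Borel measure that is finite on compact sets a prior.

Let V ≠ Θ be the set of points that have a compact neighbourhood in Θ. Every f ∈ C_K vanishes outside V, because its support is a compact neighbourhood of each point where f ≠ 0.

**Theorem 1 is false on every such Θ.** Take x ∈ Θ∖V and y ∈ Θ∖{x}. The measures $\delta_y$ and $\delta_x+\delta_y$ agree on C_K. Both are therefore q-vague limits of the constant sequence $\delta_y$, but they are not proportional. So Section 2 covers every subset of ℝᵖ on which the theorem is true.

**Theorem 4 remains true.** The set V is open in Θ, locally compact and second countable, so it is the union of an increasing sequence of compact sets Lₙ. Let μ be a prior.

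* If μ(V) > 0, then $\mathbf 1_{L_n}\mu\to\mu$ vaguely by dominated convergence. For large n these measures can be normalised to probability measures.
* If μ(V) = 0, then μ vanishes on C_K. Any constant sequence of probability measures converges q-vaguely to μ, with aₙ = 1/n.

For the second statement, Θ is not compact, so it contains a sequence (xⱼ) with no subsequence converging in Θ. Each compact set contains xⱼ for only finitely many j. Hence the measures $\mu+\sum_{j\ge n}\delta_{x_j}$ are improper priors that converge vaguely to μ.
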